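\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\T}{\mathbf{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The Fractional Gelfand Equation by Monotone Iteration]{The Fractional Gelfand Equation in $\R$ \\ by Monotone Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Lanz and Lenzmann that, for each $s\in(\frac12,1)$, the problem
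$$
\Ds u=e^u \quad\mbox{in $\R$},\qquad \int_\R e^u\,dx<+\infty
$$
has exactly one solution up to translation and scaling, and that this solution is smooth and symmetric-decreasing. Written as a function of its cumulative mass, the density $e^u$ is a fixed point of an order-preserving map. The iterates of a large constant decrease, and one application of Tonelli's theorem shows both that their limit is positive and that there is no other fixed point. Symmetry is a by-product. We also obtain a short proof of nondegeneracy and show that the Morse index equals one.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is concerned with the fractional Gelfand equation with finite mass,
\begin{equation}\label{eq:G}
\Ds u=e^u \quad\mbox{in $\R$},\qquad \int_\R e^u\,dx<+\infty ,
\end{equation}
where $s\in(\frac12,1)$ is fixed throughout and $\Ds$ is the Fourier multiplier with symbol $|\cdot|^{2s}$. By a solution we mean a function $u$ in
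$$
L_s(\R)=\Big\{u\in L^1_{\mathrm{loc}}(\R) : \int_\R\frac{|u(x)|}{1+|x|^{1+2s}}\,dx<+\infty\Big\}
$$
such that $e^u\in L^1(\R)$ and $\int u\,\Ds\phi=\int e^u\phi$ for every $\phi\in C_c^\infty(\R)$. Functions that agree almost everywhere are identified. The set of solutions is invariant under the group of transformations
\begin{equation}\label{eq:sym}
u(x)\mapsto u(\mu(x+y))+2s\log\mu,\qquad y\in\R,\quad \mu>0 .
\end{equation}
These multiply the mass $\int e^u$ by $\mu^{2s-1}$. Hence every solution can be transformed into a \emph{normalized} one, by which we mean that
$$
\int_{-\infty}^0e^u\,dx=\int_0^{\infty}e^u\,dx=\frac12 .
$$

\subsection{Existence, Symmetry, and Uniqueness}

Lanz and Lenzmann classified the solutions of \eqref{eq:G} in \cite[Theorems 1.1--1.3]{LL}. Our purpose is to give a much shorter proof of their three statements.

\begin{thm}[Smoothness and Symmetry]\label{thm:sym}
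Every solution $u$ of \eqref{eq:G} is smooth and bounded above, and $u(x)=O(|x|^{2s-1})$ as $|x|\to\infty$. There is a point $x_0\in\R$ such that $u(x)$ is a strictly decreasing function of $|x-x_0|$.
\end{thm}

\begin{thm}[Existence]\label{thm:ex}
Problem \eqref{eq:G} has a solution.
\end{thm}

\begin{thm}[Uniqueness]\label{thm:un}
Problem \eqref{eq:G} has exactly one normalized solution $Q_s$. Its solutions are therefore precisely the functions $Q_s(\mu(x+y))+2s\log\mu$ with $y\in\R$ and $\mu>0$.
\end{thm}

\begin{remarks*}
1) The only earlier proof known to us is that of \cite{LL}, which builds on the work of Ahrend and Lenzmann \cite{AL} for $s=\frac12$. There, symmetry is proved first, by moving planes. Existence is obtained from the Schaefer--Schauder theorem for a problem with a Gaussian weight, and the weight is removed by compactness and the reverse Hardy--Littlewood--Sobolev inequality. Uniqueness requires invertibility of the linearization, the implicit function theorem and a continuation in two parameters.

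2) None of these steps occurs below. From the literature we take two linear facts, both also used in \cite{LL}: the fundamental solution of $\Ds$, and the Liouville theorem for $\Ds$. The rest of the proof of Theorems \ref{thm:sym}--\ref{thm:un} is calculus, together with the theorems of Fubini and Tonelli and monotone and dominated convergence.

3) The variant $\Ds u=Ke^u$ with a nonconstant weight $K$, which is the subject of \cite[Theorem 1.6]{LL}, is not considered here.
\end{remarks*}

\subsection{Morse Index and Nondegeneracy}

Although our uniqueness proof makes no use of the linearized operator $\LL_u=\Ds-e^u$, the same method describes it. Let $W_s$ be the space of all $\psi\in L_s(\R)$ with $\psi(x)=O(|x|^{2s-1})$ as $|x|\to\infty$. The Morse index of $u$ is the supremum of the dimensions of subspaces of $C_c^\infty(\R)$ on which $\int\phi\,\LL_u\phi$ is negative definite.

\begin{thm}[Nondegeneracy and Morse Index]\label{thm:lin}
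Let $u$ solve \eqref{eq:G}. Then the kernel of $\LL_u$ in $W_s$ is spanned by $u'$ and $xu'+2s$, and the Morse index of $u$ equals one.
\end{thm}

\begin{remark*}
The description of the kernel is \cite[Theorem 1.5]{LL}. The value of the index sharpens \cite[Proposition 1.1]{LL}, where it is shown to be finite and nonzero.
\end{remark*}

\section{Strategy of Proofs}

We use the constants
$$
a:=2s-1\in(0,1),\qquad c:=\frac{1}{2\,\Gamma(2s)\,|\cos\pi s|},\qquad \kappa:=ac .
$$
As in \cite{LL}, we start from an integral formula for $u'$. Multiplying it by $\rho=e^u$ and integrating over a half-line gives
\begin{equation}\label{eq:flux}
\rho(x)=\kappa\iint_{y<x<z}(z-y)^{a-1}\rho(y)\rho(z)\,dy\,dz .
\end{equation}
Now take the mass $p=\int_{-\infty}^x\rho\in(0,1)$ as the independent variable and write $\rho(x)=h(p)$. Since $dx=dp/h$, the equation becomes
\begin{equation}\label{eq:T}
h=\T[h],\qquad\mbox{where}\quad \T[h](p):=\kappa\int_0^p\!\int_p^1\Big(\int_q^r\frac{dt}{h(t)}\Big)^{a-1}dr\,dq .
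\end{equation}
The proof rests on two observations.
\begin{itemize}
\item Since $a<1$, the function $\T[h]$ increases with $h$.
\item Since $a>0$, the number $\int_0^1\T[h]/h\,dp=\kappa\iint_{q<r}\big(\int_q^r dt/h\big)^a\,dq\,dr$ strictly decreases with $h$.
\end{itemize}
By the first, the iterates of a large constant decrease. The number in the second is then at most $1$ along the iteration, so the limit cannot vanish. It equals $1$ at every fixed point, so no other fixed point can lie below the limit.

Several ingredients have a history. Identities of the form \eqref{eq:flux} were found for stationary states of one-dimensional Keller--Segel models by Calvez and Carrillo \cite{CC} (logarithmic kernel) and by Calvez, Carrillo and Hoffmann \cite[Section 2]{CCH} (power kernels with nonlinear diffusion). These authors deduce uniqueness for their models by means of transport maps and Jensen's inequality. The mass variable is standard in one-dimensional optimal transport \cite{Vi}. Iterating from a supersolution and comparing ordered solutions through an integral identity are classical devices for sublinear problems; see, e.g., \cite{Kr,Am,BK}. At a fixed point, our integral identity is the Pohozaev identity, which serves in \cite{LL} to obtain a-priori bounds. The point that appears to be new is that \eqref{eq:G} becomes an order-preserving problem in the mass variable.

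\section{Preliminaries}

\subsection{The Linear Equation}

We use the following two known facts.

\begin{itemize}
\item[(F1)] For $\phi\in C^\infty_c(\R)$ we have $|\Ds\phi(x)|\le C_\phi(1+|x|)^{-1-2s}$ and
$$
-c\int_\R|x-y|^a\,\Ds\phi(x)\,dx=\phi(y)\quad\mbox{for all $y\in\R$}.
$$
See \cite[Section 1 and Theorem 2.3]{Bu}.
\item[(F2)] A function $w\in L_s(\R)$ satisfies $\Ds w=0$ in the sense of distributions if and only if it is affine. See \cite[Theorem 1.1 and Section 2]{Fa}.
\end{itemize}
Define
\begin{align*}
Gf(x)&:=-c\int_\R\big(|x-y|^a-|y|^a\big)f(y)\,dy,\\
Hf(x)&:=\kappa\int_\R\sgn(x-y)\,|x-y|^{a-1}f(y)\,dy .
\end{align*}
The two lemmas of this section are routine and parallel \cite[Section 3]{LL}.

\begin{lem}\label{lem:lin}
Let $f\in L^1(\R)$.
\begin{itemize}
\item[(i)] $Gf$ is continuous, and $Gf(x)/|x|^a\to-c\int f$ as $|x|\to\infty$.
\item[(ii)] The solutions of $\Ds w=f$ in $L_s(\R)$ are the functions $Gf+A+Bx$ with $A,B\in\R$.
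\item[(iii)] If $f$ is bounded, then $Hf$ is bounded and continuous, and $(Gf)'=-Hf$. If in addition $f\in C^1$ and $f'\in L^1\cap L^\infty$, then $(Hf)'=H(f')$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\big||x-y|^a-|y|^a\big|\le|x|^a$, so (i) follows by dominated convergence. In particular $Gf\in L_s(\R)$. The same bound justifies Fubini's theorem in $\int Gf\,\Ds\phi$, and this integral equals $\int f\phi$ by (F1) and $\int\Ds\phi=0$. Now (ii) follows from (F2).

For (iii), we split the kernel at $|x-y|=1$. This gives
\begin{equation}\label{eq:bound}
\int_\R|x-y|^{a-1}|f(y)|\,dy\le\frac2a\|f\|_{L^\infty}+\|f\|_{L^1}.
\end{equation}
It also writes $Hf$ as a sum of two convolutions of an $L^1$ function with an $L^\infty$ function, so $Hf$ is continuous. By \eqref{eq:bound} and Fubini's theorem, $\int_0^xHf=-Gf(x)$. Under the additional assumption, we get $\int_0^xH(f')=Hf(x)-Hf(0)$ in the same way.
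\end{proof}

\subsection{Regularity and Asymptotic Behavior}

\begin{lem}\label{lem:reg}
Every solution $u$ of \eqref{eq:G} is smooth, has bounded derivatives of all positive orders, and satisfies
\begin{equation}\label{eq:first}
\lim_{|x|\to\infty}\frac{u(x)}{|x|^a}=-c\int_\R e^u\,dx<0,\qquad u'=-H(e^u).
\end{equation}
Conversely, if $u\in C^1(\R)$ satisfies $e^u\in L^1\cap L^\infty$ and $u'=-H(e^u)$, then $u$ solves \eqref{eq:G}.
\end{lem}

\begin{proof}
Let $u$ be a solution and $\rho=e^u$. By Lemma \ref{lem:lin}, $u=G\rho+A+Bx$ with $G\rho(x)=o(|x|)$ at infinity. Since $e^u$ is integrable, $B=0$. This gives the limit in \eqref{eq:first}. Hence $\rho$ is bounded, and $u'=-H\rho$ is bounded and continuous.

Suppose that $u\in C^n$ and that $u',\dots,u^{(n)}$ are bounded. Then $|\rho^{(j)}|\le C\rho$ for $j\le n$, so $u^{(n+1)}=-H(\rho^{(n)})$ exists and is bounded and continuous by Lemma \ref{lem:lin}(iii). Smoothness follows by induction.

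For the converse, Lemma \ref{lem:lin}(iii) gives $u=u(0)+G(e^u)$, and Lemma \ref{lem:lin}(ii) applies.
\end{proof}

\section{Setting up the Fixed Point Scheme}

\subsection{Reformulation of the Problem}

If $k\in L^1(\R^2)$ is antisymmetric, its integral over $(-\infty,x)^2$ vanishes. Therefore
\begin{equation}\label{eq:anti}
\int_{-\infty}^x\int_\R k(y,z)\,dz\,dy=\iint_{y<x<z}k(y,z)\,dy\,dz .
\end{equation}

\begin{lem}\label{lem:flux}
Let $\rho:\R\to(0,\infty)$ be continuous, bounded and integrable. Then $u=\log\rho$ solves \eqref{eq:G} if and only if \eqref{eq:flux} holds for all $x\in\R$.
\end{lem}

\begin{proof}
The function $k(y,z)=\kappa\sgn(z-y)|z-y|^{a-1}\rho(y)\rho(z)$ is antisymmetric, and it is integrable by \eqref{eq:bound}. By \eqref{eq:anti}, equation \eqref{eq:flux} says that
$$
\rho(x)=-\int_{-\infty}^x\rho\,H\rho\,dy .
$$
If $u$ is a solution, this holds because \eqref{eq:first} gives $\rho'=-\rho H\rho$ and $\rho(-\infty)=0$. Conversely, it implies that $\rho\in C^1$ and $u'=-H\rho$, so $u$ is a solution by Lemma \ref{lem:reg}.
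\end{proof}

\subsection{The Fixed Point Map}

Let $\CC$ be the set of bounded continuous functions $h:(0,1)\to(0,\infty)$, and let $S=\{(q,r):0<q<r<1\}$. For $h\in\CC$ and $(q,r)\in S$, put
$$
D_h(q,r):=\int_q^r\frac{dt}{h(t)},\qquad\mbox{so that}\qquad \T[h](p)=\kappa\int_0^p\!\int_p^1D_h(q,r)^{a-1}\,dr\,dq .
$$
If $h\le M$ for a constant $M$, then
\begin{equation}\label{eq:dom}
0<D_h(q,r)^{a-1}\le M^{1-a}(r-q)^{a-1}\in L^1(S).
\end{equation}
Hence $\T[h]$ is positive and continuous. Since the integral of $(r-q)^{a-1}$ in either variable is at most $1/a$, we also have
\begin{equation}\label{eq:upper}
\T[h](p)\le\frac\kappa a\,M^{1-a}\min\{p,1-p\}.
\end{equation}
Thus $\T$ maps $\CC$ into itself.

\begin{lem}\label{lem:T}
Let $g,h\in\CC$.
\begin{itemize}
\item[(i)] If $g\le h$, then $\T[g]\le\T[h]$.
\item[(ii)] We have the identity
\begin{equation}\label{eq:key}
\boxed{\ \int_0^1\frac{\T[h](p)}{h(p)}\,dp=\kappa\iint_S D_h(q,r)^a\,dq\,dr\ }
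\end{equation}
\item[(iii)] If $h$ is symmetric about $\frac12$ and nondecreasing on $(0,\frac12]$, then $\T[h]$ is symmetric about $\frac12$ and strictly increasing on $(0,\frac12]$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $D_g\ge D_h$ and $a-1<0$.

(ii) By Tonelli's theorem, the left side equals $\kappa\iint_SD_h(q,r)^{a-1}\big(\int_q^r dp/h(p)\big)\,dq\,dr$.

(iii) Symmetry follows from the substitution $(q,r)\mapsto(1-r,1-q)$. Next, the set $\{q<p<r\}$ is, up to a null set, the difference of the subsets $\{q<p\}$ and $\{r<p\}$ of $S$. Hence
$$
\T[h](p)=\kappa\int_0^p\Big(\int_0^{1-t}D_h(t,t+\tau)^{a-1}\,d\tau-\int_0^tD_h(t-\tau,t)^{a-1}\,d\tau\Big)\,dt .
$$
For $0<\tau<t<\frac12$, the point $t+\tau$ is closer to $\frac12$ than $t-\tau$ is, so $h(t+\tau)\ge h(t-\tau)$. Integrating the reciprocals gives $D_h(t,t+\tau)\le D_h(t-\tau,t)$. Thus, for $t<\frac12$, the expression in parentheses is at least $\int_t^{1-t}D_h(t,t+\tau)^{a-1}\,d\tau>0$.
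\end{proof}

\begin{lem}\label{lem:corr}
The normalized solutions $u$ of \eqref{eq:G} correspond bijectively to the fixed points $h\in\CC$ of $\T$, through
\begin{equation}\label{eq:corr}
u(X(p))=\log h(p),\qquad X(p)=\int_{1/2}^p\frac{dt}{h(t)} .
\end{equation}
Here $X$ is an increasing $C^1$-diffeomorphism of $(0,1)$ onto $\R$.
\end{lem}

\begin{proof}
Let $u$ be a normalized solution and $\rho=e^u$. By Lemma \ref{lem:reg}, $\rho$ is continuous and bounded. So $F(x)=\int_{-\infty}^x\rho$ is an increasing $C^1$-diffeomorphism of $\R$ onto $(0,1)$ with $F(0)=\frac12$. Put $X=F^{-1}$ and $h=\rho\circ X\in\CC$. Then $X'=1/h$, so \eqref{eq:corr} holds and $h$ determines $u$. Since $D_h(q,r)=X(r)-X(q)$, the substitution $q=F(y)$, $r=F(z)$ gives
\begin{equation}\label{eq:subst}
\T[h](F(x))=\kappa\iint_{y<x<z}(z-y)^{a-1}\rho(y)\rho(z)\,dy\,dz .
\end{equation}
By Lemma \ref{lem:flux}, the right side is $\rho(x)=h(F(x))$. Hence $\T[h]=h$.

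Conversely, let $h=\T[h]\in\CC$ and define $X$ by \eqref{eq:corr}. By \eqref{eq:upper}, the integral of $1/h$ diverges at both endpoints, so $X$ maps $(0,1)$ onto $\R$. Put $F=X^{-1}$ and $\rho=F'=h\circ F$. Then $\rho$ is positive, continuous and bounded, and it has mass $\frac12$ on each side of $0$. The same substitution gives \eqref{eq:subst}, whose left side is now $\rho(x)$. By Lemma \ref{lem:flux}, $u=\log\rho$ is a normalized solution, and its associated fixed point is $h$.
\end{proof}

\section{Existence and Uniqueness of Fixed Points}

\subsection{The Monotone Iteration}

\begin{prop}\label{prop:main}
The map $\T$ has exactly one fixed point in $\CC$. It is symmetric about $\frac12$ and strictly increasing on $(0,\frac12]$.
\end{prop}

\begin{proof}
\textbf{Step 1 (Existence).} Take any constant $M>0$ with $M^a\ge\kappa/a$, and set
$$
h_0\equiv M,\qquad h_{n+1}=\T[h_n].
$$
By \eqref{eq:upper} we have $h_1\le h_0$. By Lemma \ref{lem:T}(i), the sequence $h_n$ then decreases pointwise to some $h\ge0$. By monotone convergence,
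$$
D_{h_n}(q,r)\uparrow D(q,r):=\int_q^r\frac{dt}{h(t)}\in(0,+\infty],
$$
where $1/0=+\infty$. Identity \eqref{eq:key} gives
$$
\kappa\iint_SD_{h_n}^a\,dq\,dr=\int_0^1\frac{h_{n+1}}{h_n}\,dp\le1 .
$$
Hence $\kappa\iint_SD^a\le1$, and $D$ is finite almost everywhere. Using the majorant \eqref{eq:dom}, we pass to the limit in $h_{n+1}=\T[h_n]$ and obtain
$$
h(p)=\kappa\int_0^p\!\int_p^1D(q,r)^{a-1}\,dr\,dq\quad\mbox{for every $p\in(0,1)$}.
$$
The integrand belongs to $L^1(S)$ and is positive almost everywhere, so $h$ is continuous and positive. Thus $h\in\CC$ and $h=\T[h]$.

\medskip
\textbf{Step 2 (Uniqueness).} Let $g\in\CC$ be a fixed point with $g\le M$. By Lemma \ref{lem:T}(i) and induction, $g\le h_n$ for all $n$. Hence $g\le h$ and $D_g\ge D_h$. On the other hand, \eqref{eq:key} gives
$$
\kappa\iint_SD_g^a\,dq\,dr=1=\kappa\iint_SD_h^a\,dq\,dr .
$$
So the continuous functions $D_g$ and $D_h$ coincide, and differentiation in $r$ yields $g=h$. Since $M$ can be chosen above any two given elements of $\CC$, there is only one fixed point.

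\medskip
\textbf{Step 3 (Symmetry).} By Lemma \ref{lem:T}(iii), every $h_n$ is symmetric about $\frac12$ and nondecreasing on $(0,\frac12]$. The same is then true of $h$, and one more application of the lemma shows that $h=\T[h]$ is strictly increasing on $(0,\frac12]$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:sym}, \ref{thm:ex} and \ref{thm:un}}

By Proposition \ref{prop:main} and Lemma \ref{lem:corr}, there is exactly one normalized solution $Q_s$. Every solution can be normalized by a transformation \eqref{eq:sym}, so Theorems \ref{thm:ex} and \ref{thm:un} follow.

Since the fixed point $h$ is symmetric about $\frac12$, we have $X(1-p)=-X(p)$. Thus \eqref{eq:corr} and Proposition \ref{prop:main} show that $Q_s$ is even and strictly increasing on $(-\infty,0]$. By Theorem \ref{thm:un}, every solution is then a strictly decreasing function of $|x-x_0|$ for some $x_0$. The other assertions of Theorem \ref{thm:sym} follow from Lemma \ref{lem:reg}. \qed

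\section{Morse Index and Nondegeneracy}

The classification is now complete, and we turn to the supplementary Theorem \ref{thm:lin}. Fix a solution $u$ and put $\rho=e^u$. By Lemma \ref{lem:reg}, we have $\rho+|\rho'|\le Ce^{-\varepsilon|x|^a}$ for some $C,\varepsilon>0$.

\subsection{Linearization of the Integral Identity}

For measurable $g\ge0$, equation \eqref{eq:flux} and Tonelli's theorem give
\begin{equation}\label{eq:ton}
\kappa\iint_{y<z}(z-y)^{a-1}\rho(y)\rho(z)\Big(\int_y^zg\,dx\Big)\,dy\,dz=\int_\R\rho\,g\,dx .
\end{equation}
If $f\in C^1(\R)$ and $f'\in L^1\cap L^\infty$, an integration by parts on each side of $y$ gives
\begin{equation}\label{eq:parts}
H(f')(y)=(1-a)\kappa\int_\R\frac{f(y)-f(z)}{|z-y|^{2-a}}\,dz=(-\Delta)^{1-s}f(y).
\end{equation}
For the last equality, note that $(1-a)\kappa=\pi^{-1}\Gamma(3-2s)\sin\pi s$ by Euler's reflection formula. This is the constant in the singular integral formula for $(-\Delta)^{1-s}$.

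\begin{lem}\label{lem:linflux}
Let $\psi\in W_s\cap C^1(\R)$ satisfy $\int\rho\psi=0$, and define
$$
m(x)=\int_{-\infty}^x\rho\psi\,dy,\qquad \xi=\frac m\rho,\qquad k(y,z)=(1-a)\kappa\,\rho(y)\rho(z)\,\frac{\xi(z)-\xi(y)}{|z-y|^{2-a}} .
$$
Then $k\in L^1(\R^2)$, the function $\rho\xi'$ is integrable and tends to $0$ at $\pm\infty$, and
\begin{equation}\label{eq:linflux}
(\rho\xi')'=\rho\,\big(\psi'+H(m')\big)+\int_\R k(\cdot,z)\,dz .
\end{equation}
\end{lem}

\begin{proof}
Since $\int\rho\psi=0$, both $m$ and $\rho\xi'=\rho\psi-u'm$ decay faster than any power at $\pm\infty$. Next, we have
$$
\rho(y)\rho(z)\big(\xi(z)-\xi(y)\big)=m(y)\big(\rho(y)-\rho(z)\big)-\rho(y)\big(m(y)-m(z)\big).
$$
The right side is bounded in absolute value by $C(|m(y)|+\rho(y))\min\{|z-y|,1\}$, so $k\in L^1(\R^2)$. Together with \eqref{eq:parts}, this formula also shows that $\int k(\cdot,z)\,dz=mH(\rho')-\rho H(m')$. Finally, $(\rho\xi')'=\rho\psi'-u''m=\rho\psi'+mH(\rho')$, and \eqref{eq:linflux} follows.
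\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

\textbf{Nondegeneracy.} By Lemma \ref{lem:lin}, the kernel of $\LL_u$ in $W_s$ consists of the functions $\psi\in C^1(\R)$ with $\rho\psi\in L^1\cap L^\infty$ and $\psi'=-H(\rho\psi)$. Indeed, both conditions mean that $\rho\psi\in L^1$ and $\psi-G(\rho\psi)$ is constant. The kernel contains $u'$ and $R:=xu'+2s$. To see this, differentiate $u'=-H(e^u)$ along the family \eqref{eq:sym}, which is permitted by the decay of $\rho$ and $\rho'$.

Let $\psi$ belong to the kernel. Since $\int\rho R=a\int\rho\neq0$, we may subtract a multiple of $R$ and assume that $\int\rho\psi=0$. The first term on the right of \eqref{eq:linflux} vanishes, so \eqref{eq:anti} gives $\rho(x)\xi'(x)=\iint_{y<x<z}k$. Using $|\xi(z)-\xi(y)|\le\int_y^z|\xi'|$ and \eqref{eq:ton}, we find
$$
\int_\R\rho|\xi'|\,dx\le\iint_{y<z}(z-y)\,|k(y,z)|\,dy\,dz\le(1-a)\int_\R\rho|\xi'|\,dx<+\infty .
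$$
Hence $\xi$ is constant, and $\psi=m'/\rho=\xi u'$.

\medskip
\textbf{Morse Index.} The following computation is an infinitesimal form of the use of Jensen's inequality in \cite{CC,CCH}. Let $\psi\in C_c^\infty(\R)$ satisfy $\int\rho\psi=0$, so that $m,\xi\in C_c^\infty(\R)$. We multiply \eqref{eq:linflux} by $-\xi$ and integrate. By \eqref{eq:parts} and the antisymmetry of $k$,
$$
\int_\R\rho\,(\xi')^2=\int_\R\rho\psi^2-\int_\R m\,(-\Delta)^{1-s}m+\iint_{y<z}k(y,z)\big(\xi(z)-\xi(y)\big)\,dy\,dz .
$$
Since $(\xi(z)-\xi(y))^2\le(z-y)\int_y^z(\xi')^2$, identity \eqref{eq:ton} bounds the last term by $(1-a)\int\rho\,(\xi')^2$. Therefore $\int m\,(-\Delta)^{1-s}m\le\int\rho\psi^2$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
$$
\Big(\int\rho\psi^2\Big)^2=\Big(\int m'\psi\Big)^2\le\int m\,(-\Delta)^{1-s}m\,\int\psi\,\Ds\psi\le\int\rho\psi^2\int\psi\,\Ds\psi .
$$
So $\int\psi\,\LL_u\psi\ge0$ on a hyperplane of $C_c^\infty(\R)$, and the index is at most one.

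Finally, take $\phi\in C_c^\infty(\R)$ with $\phi(0)=1$ and put $\phi_n=\phi(\cdot/n)$. Then
$$
\int\phi_n\LL_u\phi_n=n^{-a}\int\phi\,\Ds\phi-\int\rho\,\phi_n^2\longrightarrow-\int\rho<0\quad\mbox{as $n\to\infty$}.
$$
Hence the index equals one. \qed

\end{document}
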